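\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Maxima of the Q-index: A short proof for odd wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Ma (2026) recently showed that, for fixed $k\ge3$ and large $n$, the graph $K_k\vee(K_2\cup(n-k-2)K_1)$ has larger signless Laplacian spectral radius than any other $n$-vertex graph without the wheel $W_{2k+1}=K_1\vee C_{2k}$. We give a short elementary proof of their theorem. It rests on one inequality, obtained by summing the eigenvalue equation over a single neighborhood. The same method proves their conjecture for the remaining odd wheel $W_5$.
\end{abstract}

\section{Introduction}
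Graphs are finite and simple, and a graph is \emph{$F$-free} if it has no subgraph, induced or not, isomorphic to $F$. The signless Laplacian $Q(G)$ of a graph $G$ is the sum of its adjacency matrix and its diagonal degree matrix. Its largest eigenvalue $q(G)$ is the \emph{$Q$-index} of $G$. De Freitas, Nikiforov and Patuzzi~\cite{FNP} asked how large $q(G)$ can be for an $F$-free graph on $n$ vertices.

We write $K_s$, $C_s$ and $K_{s,t}$ for complete graphs, cycles and complete bipartite graphs, and $\vee$ for the join. The \emph{odd wheels} are the graphs $W_{2k+1}=K_1\vee C_{2k}$. Put
$$
S_{n,k}=K_k\vee(n-k)K_1,\qquad S_{n,k}^+=K_k\vee\bigl(K_2\cup(n-k-2)K_1\bigr).
$$

The question has been studied for cliques~\cite{HJZ}, cycles~\cite{FNP,NY,Yuan} and fans~\cite{WZ}, among other graphs. Zhao, Huang and Lin~\cite{ZHL} answered it when all wheels are forbidden, and Yuan, Zhai and Zhang~\cite{YZZ} when all long wheels are forbidden. A single wheel of even order is covered by the theorem of Zheng, Li and Li~\cite{ZLL} on color-critical graphs. For a single odd wheel, Wang and Ma proved the following.

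\begin{theorem}[Wang and Ma~\cite{WM}]\label{thm:main}
Let $k\ge3$, and let $n$ be sufficiently large in terms of $k$. If $G$ is a $W_{2k+1}$-free graph on $n$ vertices, then $q(G)\le q(S_{n,k}^+)$, and equality holds exactly when $G\cong S_{n,k}^+$.
\end{theorem}

Their proof has two parts. A maximum-cut argument produces a vertex of degree $n-o(n)$. Schur-complement estimates, a bootstrap on the number of edges and the Perron vector of an auxiliary matrix then reduce the problem to a family of joins, whose characteristic polynomials are compared.

We replace both parts by two applications of Lemma~\ref{lem:key}, an inequality for the neighborhood of a vertex $u$ with largest eigenvector entry. The first application finds $k-1$ neighbors of $u$ that are adjacent to almost all of $N(u)$. The second determines $G$. The inequality is an equality for $S_{n,k}$, so no candidates are left to compare and $q(S_{n,k}^+)$ need not be computed. We quote only standard Perron--Frobenius theory and the K\H{o}v\'ari--S\'os--Tur\'an theorem.

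Some ingredients are not new. Lemma~\ref{lem:key} is an eigenvector-weighted form of the degree bound going back to Merris~\cite{Merris}, which is applied to a neighborhood and its complement in~\cite[Lemma~4.1]{WM}. Iterating the eigenvalue equation at a largest entry is a familiar device for the adjacency matrix; see~\cite{TT}. Lemmas~\ref{lem:split} and~\ref{lem:cycle}\,(2), and the averaging step in Claim~\ref{c:light}, come from~\cite[Lemmas~2.1--2.3]{WM}, and the bound on $|H|$ in Claim~\ref{c:basic} parallels~\cite[Lemma~2.4]{WM}. All of these are proved below.

Section~2 contains three short lemmas. The two applications of the inequality occupy Sections~3 and~4. Section~5, which is not needed for Theorem~\ref{thm:main}, proves the conjecture on $W_5$ made in~\cite{WM}.

\section{Preliminaries}
\subsection{Basic notation and estimates}
For a vertex $v$ and a vertex set $Y$, let $N(v)$ be the neighborhood of $v$, let $N_Y(v)=N(v)\cap Y$ and $d_Y(v)=|N_Y(v)|$, and let $e(Y)$ be the number of edges of the induced subgraph $G[Y]$. Throughout, $k\ge2$ is fixed and $n$ is large. The bounds implicit in $O(\cdot)$ and $o(\cdot)$ depend only on $k$ and $n$, so they are uniform over all graphs, vertices and sets considered.

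By the Perron--Frobenius theorem, $Q(G)$ has a nonnegative eigenvector for $q(G)$, and deleting edges from a connected graph strictly decreases its $Q$-index.

\begin{lemma}\label{lem:split}
The graph $S_{n,k}^+$ is $W_{2k+1}$-free, and $q(S_{n,k}^+)>q(S_{n,k})$. Every real number $q\ge q(S_{n,k})$ satisfies $q>n$ and
$$
q(q-n)\ge2(k-1)(q-k).
$$
\end{lemma}
\begin{proof}
Deleting at most $k$ vertices from $W_{2k+1}$ leaves at least two edges: two rim edges if the hub is deleted, and $k$ spokes otherwise. Deleting the $K_k$ from $S_{n,k}^+$ leaves only one edge, so $S_{n,k}^+$ is $W_{2k+1}$-free. It is connected and properly contains $S_{n,k}$, which gives the strict inequality.

The equitable quotient of $Q(S_{n,k})$ is
$\left(\begin{smallmatrix}n+k-2&n-k\\k&k\end{smallmatrix}\right)$.
Hence $q(S_{n,k})$ is the larger root of $t(t-n)-2(k-1)(t-k)$, and this quadratic is negative at $t=n$.
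\end{proof}

\subsection{A structural lemma}
In a $W_{2k+1}$-free graph every neighborhood is $C_{2k}$-free, and hence $K_{k,k}$-free. The K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST} states that a $K_{k,k}$-free graph on $t$ vertices has $O(t^{2-1/k})$ edges. Thus, in an $n$-vertex $W_{2k+1}$-free graph,
\begin{equation}\label{eq:kst}
e(Y)\le o(n)\,|Y|\qquad\text{whenever $Y$ is contained in a neighborhood.}
\end{equation}

\begin{lemma}\label{lem:cycle}
Let $S$ be a set of vertices in a $C_{2k}$-free graph.
\begin{enumerate}
\item[(1)] At most $(k-1)\binom{|S|}{k}$ vertices have $k$ or more neighbors in $S$.
\item[(2)] Suppose that $k\ge3$, that $|S|=k-1$, and that the common neighborhood $T$ of $S$ has at least $k+1$ vertices. Then $e(T)\le1$, and $d_T(z)\le1$ for every $z\notin S\cup T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because any $k$ vertices have at most $k-1$ common neighbors. If (2) fails, then outside $S$ there are either two disjoint edges in $T$, or a two-edge path with both ends in $T$. Adding single vertices of $T$, we obtain $k-1$ disjoint paths with ends in $T$ and with $k+1$ vertices in total. Linking them cyclically through the vertices of $S$ gives a $C_{2k}$.
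\end{proof}

\subsection{A neighborhood estimate}\label{sec:setup}
Let $G$ be an $n$-vertex graph with $q=q(G)>n$. Take a nonnegative eigenvector $x$ for $q$ whose largest entry is $x_u=1$. Give each edge $vv'$ the \emph{weight} $x_v+x_{v'}$. The eigenvalue equation says that \emph{the edges at $v$ have total weight $qx_v$}. Let $w(Y)$ be the total weight of the edges inside $Y$, and $w(X,Y)$ that of the edges between disjoint sets $X$ and $Y$. Note that $w(Y)=\sum_{v\in Y}d_Y(v)x_v$. Put
$$
A=N(u),\qquad B=V(G)\setminus A,\qquad a=|A|,\qquad b=|B|,
$$
so that $u\in B$. For $v\in A$, let $m(v)=b-d_B(v)$ be the number of nonneighbors of $v$ in $B$. For $Y\subseteq A$, write $x(Y)=\sum_{v\in Y}x_v$ and $m(Y)=\sum_{v\in Y}m(v)$.

\begin{lemma}\label{lem:key}
We have $x(A)=q-a$, $a>n/2$, and
\begin{equation}\label{eq:key}
q(q-n)\le2w(A)-\sum_{v\in A}m(v)(1+x_v).
\end{equation}
\end{lemma}
\begin{proof}
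The eigenvalue equation at $u$ is $\sum_{v\in A}(1+x_v)=q$. This gives $x(A)=q-a$ and $2a\ge q>n$. Summing the eigenvalue equation over $A$, and using $x\le1$ on $B$, we get
$$
q(q-a)=2w(A)+w(A,B)\le2w(A)+\sum_{v\in A}(b-m(v))(1+x_v).
$$
Now subtract $bq=\sum_{v\in A}b(1+x_v)$ from both sides.
\end{proof}

\section{A spectral stability theorem}\label{sec:stability}
In this section $k\ge2$, and $G$ is an $n$-vertex $W_{2k+1}$-free graph with $q=q(G)\ge q(S_{n,k})$. With the notation of Section~\ref{sec:setup}, Lemmas~\ref{lem:split} and~\ref{lem:key} give
\begin{equation}\label{eq:main}
(k-1)(q-k)\le w(A)-\frac12\sum_{v\in A}m(v)(1+x_v).
\end{equation}
Set $\eps=1/(64k)$ and $h=k/\eps=64k^2$, and split $A$ by degree:
$$
H=\{s\in A:d_A(s)\ge\eps n\},\qquad L=A\setminus H.
$$
Finally, let $Z=\{v\in L:d_H(v)\le k-2\}$.

\begin{theorem}\label{thm:stability}
For large $n$, we have $|H|=k-1$ and $|Z|=o(n)$.
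\end{theorem}

The proof uses two claims.

\begin{claim}\label{c:basic}
We have $q=n+o(n)$ and $|H|<h$, and $d_B(s)=o(n)$ for all $s\in H$.
\end{claim}
\begin{proof}
By \eqref{eq:key} and \eqref{eq:kst}, $q(q-n)+m(A)\le4e(A)=o(n^2)$. Since $q>n$, it follows that $q=n+o(n)$ and $m(A)=o(n^2)$. For $s\in H$, each pair in $N_A(s)\times N_B(s)$ is either an edge inside $N(s)$ or a nonedge counted by $m(A)$. Hence
$$
\eps n\,d_B(s)\le e(N(s))+m(A)=o(n^2).
$$
If $H$ had a subset $S$ of size $h$, then Lemma~\ref{lem:cycle}\,(1), applied in $G[A]$, would give the contradiction
$$
kn=h\eps n\le\sum_{s\in S}d_A(s)=\sum_{v\in A}d_S(v)\le(k-1)n+O(1).
$$
Thus $|H|<h$.
\end{proof}

Let $\rho=\max_{v\in L}x_v$. The next claim lets us treat all sizes of $B$ together. When $B$ is small, the edges inside $L$ have little weight. When $B$ is large, any excess weight is paid for by nonedges between $L$ and $B$.

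\begin{claim}\label{c:light}
We have $\rho\le4(b+h)/n$, and every $Y\subseteq L$ satisfies
$$
w(Y)\le(k-1)x(Y)+\tfrac14m(Y)+o(1)|Y|.
$$
If $b\ge h$, the last term can be omitted.
\end{claim}
\begin{proof}
A vertex of $L$ has at most $b+h$ neighbors outside $L$ and at most $\eps n$ in $L$. At a vertex of $L$ with entry $\rho$, the eigenvalue equation therefore gives $q\rho\le2(b+h)+2\eps n\rho$. As $q-2\eps n\ge n/2$, the bound on $\rho$ follows.

If $b<h$, then $\rho=O(1/n)$, and $w(Y)\le2\rho\,e(Y)\le o(1)|Y|$ by \eqref{eq:kst}.

If $b\ge h$, then $\rho\le8b/n$. Choose $k$ vertices of $B$ with the fewest nonneighbors in $Y$, and let $Y_0$ be their common neighborhood in $Y$. By averaging, $|Y\setminus Y_0|\le k\,m(Y)/b$. No vertex of $Y_0$ has $k$ neighbors in $Y_0$, since these and the chosen vertices would form a $K_{k,k}$ in its neighborhood. So $w(Y_0)\le(k-1)x(Y)$. The other edges of $G[Y]$ have total weight at most
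$$
2\rho\cdot\eps n\,|Y\setminus Y_0|\le16k\eps\,m(Y)=\tfrac14m(Y).
$$
Adding the two bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
By Claim~\ref{c:basic}, $w(H)=O(1)$ and $w(H,B)=o(n)$. Summing the eigenvalue equation over $H$ thus gives
\begin{equation}\label{eq:H}
w(H,L)=q\,x(H)-o(n).
\end{equation}
In \eqref{eq:main}, bound $(1+x_v)/2$ from below by $x_v$ on $H$ and by $1/2$ on $L$:
$$
(k-1)q-O(1)\le\Bigl(w(H,L)-\sum_{s\in H}m(s)x_s\Bigr)+\Bigl(w(L)-\tfrac12m(L)\Bigr).
$$
By Claim~\ref{c:basic}, $m(s)=b-o(n)$ for $s\in H$, and $q-b=a+o(n)$. So \eqref{eq:H} shows that the first bracket is $a\,x(H)+o(n)$. By Claim~\ref{c:light} and $x(L)\le q-a$, the second is at most $(k-1)(q-a)+o(n)$. As $a>n/2$, we obtain
\begin{equation}\label{eq:mass}
x(H)\ge k-1-o(1).
\end{equation}

On the other hand, by Lemma~\ref{lem:cycle}\,(1), only $O(1)$ vertices of $L$ have more than $k-1$ neighbors in $H$. Since $\sum_{v\in A}(1+x_v)=q$, this gives
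$$
w(H,L)+\sum_{s\in H}d_L(s)(1-x_s)=\sum_{v\in L}d_H(v)(1+x_v)\le(k-1)q-|Z|+O(1).
$$
Substituting \eqref{eq:H}, we get
$$
q\bigl(x(H)-(k-1)\bigr)+\sum_{s\in H}d_L(s)(1-x_s)+|Z|\le o(n).
$$
The first term is at least $-o(n)$ by \eqref{eq:mass}, and the other two are nonnegative. Hence all three are $o(n)$, and in particular $|Z|=o(n)$. Each $s\in H$ has $d_L(s)\ge\eps n-h$, so $x_s=1-o(1)$. Therefore the integer $|H|$ equals $x(H)+o(1)=k-1+o(1)$, and so $|H|=k-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\ge3$, and let $G$ be an $n$-vertex $W_{2k+1}$-free graph with $q(G)\ge q(S_{n,k})$. By Lemma~\ref{lem:split}, it suffices to show that $G$ is isomorphic to $S_{n,k}$ or $S_{n,k}^+$.

We keep the notation of Section~\ref{sec:stability}. By Theorem~\ref{thm:stability}, $|H|=k-1$, and the common neighborhood of $H$ in $A$ is $T=L\setminus Z$, which has $a-o(n)$ vertices. Put
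$$
\mu=\sum_{s\in H}\bigl(a-1-d_A(s)\bigr).
$$
Every vertex of $Z$ has a nonneighbor in $H$, so $|Z|\le\mu$. Since $x_s\le1$ and $d_A(s)\ge k-1$ for $s\in H$,
\begin{align*}
w(A)-w(L)&=\sum_{s\in H}d_A(s)x_s+\sum_{v\in L}d_H(v)x_v\\
&\le(k-1)x(A)+\sum_{s\in H}\bigl(d_A(s)-k+1\bigr)x_s\\
&\le(k-1)(q-a)+(k-1)(a-k)-\mu\\
&=(k-1)(q-k)-\mu.
\end{align*}
When this is inserted in \eqref{eq:main}, the terms $(k-1)(q-k)$ cancel and leave
$$
\mu+\tfrac12m(A)\le w(L).
$$
By Lemma~\ref{lem:cycle}\,(2), applied in $G[A]$, at most $|Z|+1$ edges of $G[L]$ meet $T$. Hence $w(L)\le w(Z)+2\rho(|Z|+1)$. Claim~\ref{c:light} with $Y=Z$, together with $x(Z)\le\rho|Z|$ and $m(Z)\le m(A)$, now yields
\begin{equation}\label{eq:final}
\mu+\tfrac14m(A)\le\bigl((k+1)\rho+o(1)\bigr)(|Z|+1).
\end{equation}

Since $\rho\le1$ and $|Z|=o(n)$, this shows that $m(A)=o(n)$. Taking any $s\in H$, we get $b=m(s)+d_B(s)=o(n)$ by Claim~\ref{c:basic}, and so $\rho=o(1)$ by Claim~\ref{c:light}. The right side of \eqref{eq:final} is therefore at most $o(1)(\mu+1)$. As $\mu$ and $m(A)$ are nonnegative integers, both are zero.

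Thus $L=T$, each vertex of $H$ is adjacent to all other vertices of $G$, and $B$ is completely joined to $A$. If $b\ge2$ and $s\in H$, then $N(s)$ contains a $K_{k,k}$ between $(H\setminus\{s\})\cup B$ and $L$, which is impossible. Hence $B=\{u\}$ and $G\cong K_k\vee G[T]$. Since $e(T)\le1$, this graph is $S_{n,k}$ or $S_{n,k}^+$.
\end{proof}

\section{Concluding remarks}
The assumption $k\ge3$ was used only through Lemma~\ref{lem:cycle}\,(2). In particular, Section~\ref{sec:stability} applies to $W_5$, and it leads to a proof of~\cite[Conjecture~6.1]{WM}. For $i,j\ge2$, let $J_{i,j}$ be $K_{i,j}$ with a maximum matching added inside each part.

\begin{theorem}\label{thm:W5}
For large $n$, every $W_5$-free graph $G$ on $n$ vertices has $q(G)\le q(J_{n-2,2})$. For odd $n$, the only extremal graph is $J_{n-2,2}$. For even $n$, the extremal graphs are exactly the $J_{i,j}$ with $i,j$ even and $i+j=n$.
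\end{theorem}
\begin{proof}
Each neighborhood in $J_{i,j}$ is a subgraph of the join of a vertex and a matching, so $J_{i,j}$ is $W_5$-free. We first compare these graphs, using the function $g(t)=(t-2)(t-n-2)$, which increases for $t\ge n$.

Let $i+j=n$ and $\lambda=q(J_{i,j})>q(K_{i,j})=n$. Let $y$ be a positive eigenvector for $\lambda$, with sums $y_1$ and $y_2$ over the parts of sizes $i$ and $j$. By symmetry, $y$ takes equal values at the ends of each matching edge. So in the first part a matched vertex has entry $y_2/(\lambda-j-2)$, and an unmatched vertex has entry $y_2/(\lambda-j)$. With $\sigma_i\in\{0,1\}$ the parity of $i$, this gives
$$
(\lambda-j-2)y_1=\Bigl(i-\frac{2\sigma_i}{\lambda-j}\Bigr)y_2.
$$
Multiplying by the corresponding identity for the second part, we find
$$
g(\lambda)=\Bigl(i-\frac{2\sigma_i}{\lambda-j}\Bigr)\Bigl(j-\frac{2\sigma_j}{\lambda-i}\Bigr)-ij.
$$
Hence $\lambda=n+2$ if $i$ and $j$ are even, and $\lambda<n+2$ otherwise. If $i$ is odd and $j$ is even, then $g(\lambda)=-2j/(\lambda-j)$. This exceeds $-4/(n-2)$ for $j=2$ and is less than $-8/(n-2)$ for $j\ge4$. So the theorem holds among the graphs $J_{i,j}$, and $g(q(J_{n-2,2}))\ge-o(1)$.

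Now let $G$ be $W_5$-free with $q=q(G)\ge q(J_{n-2,2})$, so that $g(q)\ge-o(1)$. It suffices to show that $G$ is a spanning subgraph of some $J_{i,j}$. As $J_{n-2,2}$ contains $S_{n,2}$, Section~\ref{sec:stability} applies with $k=2$. Thus $H=\{s\}$, and $T=N_A(s)=L\setminus Z$ has $a-o(n)$ vertices. Since $G[A]$ is $C_4$-free, each vertex of $L$ has at most one neighbor in $T$. We have
$$
w(L)\le x(L)+\tfrac14m(L)+o(1)|Z|.
$$
For $b\ge h$ this follows directly from Claim~\ref{c:light}. For $b<h$ it follows from $w(L)\le x(T)+2\rho|Z|+w(Z)$, because then $\rho=o(1)$ and Claim~\ref{c:light} applies to $Z$.

Also, $w(A)=|T|x_s+x(T)+w(L)$ and $x(T)\le x(L)=q-a-x_s$. Hence \eqref{eq:key} gives
$$
\tfrac12q(q-n)\le\bigl(|T|-2-\tfrac12m(s)\bigr)x_s+2(q-a)-\tfrac12m(s)-\tfrac14m(L)+o(1)|Z|.
$$
The coefficient of $x_s$ is positive, as $m(s)\le b<a$, so we may replace $x_s$ by $1$. Substituting $|T|=a-1-|Z|$ and $m(s)=b-d_B(s)$, we obtain
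\begin{equation}\label{eq:W5}
(1-o(1))|Z|+\tfrac14m(L)\le d_B(s)-1-\tfrac12g(q)\le d_B(s)-1+o(1).
\end{equation}
By Claim~\ref{c:basic}, it follows that $m(L)=o(n)$, so some two vertices of $T$ are adjacent to all of $B$. As $N(s)$ contains no $C_4$, this forces $d_B(s)\le1$. Now \eqref{eq:W5} gives $|Z|=m(L)=0$, so $L$ is completely joined to $B\cup\{s\}$. Both sides have at least two vertices, so a vertex with two neighbors on its own side would have a $C_4$ in its neighborhood. Therefore $G$ is a spanning subgraph of $J_{a-1,b+1}$.
\end{proof}

\end{document}
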